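\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Lm}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cr}{\operatorname{Cr}}

\begin{document}

\title{On Whitney continua and arcs of least dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuum $K\subset\RR^N$ is a Whitney set if some $C^1$ function is critical at every point of $K$ without being constant on $K$. Its criticality is the supremum of the H\"older exponents of non-constant functions on $K$. Ma, Wei and Wen proved that the criticality of a self-similar arc is its Hausdorff dimension. We determine the criticality of every self-similar or self-conformal continuum whose pieces meet in finite sets: it is the least $s$ such that any two points are joined by an arc of dimension at most $s$. Such a continuum is a Whitney set if and only if $s>1$, and it is then a strict Whitney set. For arcs we allow arbitrary overlaps, and we prove that the critical exponent is attained exactly when the arc is a quasi-arc. Finally we show that the formula fails for general self-similar continua, even in the plane and under the open set condition.
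\end{abstract}

\maketitle

\section{Introduction}

The Morse--Sard theorem implies that a $C^N$ function on $\RR^N$ is constant on each connected set of critical points. In 1935 Whitney \cite{Whi2} found a $C^1$ function on the plane which is critical along an arc and yet not constant on it, and he asked which sets allow this behavior. In what follows, a continuum is a compact connected set with more than one point, $|A|$ is the diameter of $A$, and $H^t$ is $t$-dimensional Hausdorff measure.

\begin{Definition}
A continuum $K\subset\RR^N$ is a {\it Whitney set} if some $f\in C^1(\RR^N)$ with $\nabla f=0$ on $K$ is non-constant on $K$. It is a {\it strict Whitney set} if $f$ can be chosen non-constant on every non-empty relatively open subset of $K$.
\end{Definition}

For $t>0$, we call $f:K\to\RR$ {\it $t$-H\"older} if $|f(x)-f(y)|\le C|x-y|^t$ for some $C$, and {\it $t$-flat} if $|f(x)-f(y)|=o(|x-y|^t)$ uniformly as $|x-y|\to0$. Whitney's extension theorem \cite{Whi} has the following consequence.

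\begin{Lemma}\label{ext}
A function on a compact set $K\subset \RR^N$ is the restriction of a $C^1$ function whose gradient vanishes on $K$ if and only if it is $1$-flat.
\end{Lemma}

\begin{Definition}
The {\it criticality} $\Cr(K)$ of a continuum $K$ is the supremum of those $t$ for which $K$ carries a non-constant $t$-H\"older function. An arc is a {\it quasi-arc} if there is a $C$ such that the subarc between any two points $x,y$ has diameter at most $C|x-y|$.
\end{Definition}

One always has $1\le\Cr(K)\le\dim_HK$. The following results are the closest to our subject.

(a) Rectifiably connected sets are not Whitney sets (Whyburn \cite{Wh}). Neither are graphs of continuous functions, whatever their dimension (Choquet \cite{Ch}).

(b) Quasi-arcs of dimension greater than one are Whitney sets (Norton \cite{No}). So are self-similar arcs of dimension greater than one, although they need not be quasi-arcs (Wen and Xi \cite{WX}). Here a self-similar arc is made of finitely many similar copies of itself, placed end to end.

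(c) A self-similar arc of dimension $s>1$ is a strict Whitney set of criticality $s$ (Ma, Wei and Wen \cite{MWW}).

(d) Yuan and Zhang \cite{YZ} proved the Whitney property for a class of attractors with condensation whose pieces are linearly ordered.

(e) Aliaga, Gartland, Petitjean and Proch\'azka \cite{AGPP} characterized compact Whitney sets by a transfinite connectivity condition. They deduced that a tree of bounded turning is a Whitney set if and only if one of its arcs has non-$\sigma$-finite length. These results concern the exponent $1$.

Beyond arcs, the dimension of the set is no longer the relevant number, as the Sierpi\'nski gasket shows. The natural upper bound for $\Cr(K)$ comes from the arcs in $K$, because a $t$-H\"older function is constant on each arc of dimension less than $t$. We study when this bound is the true value.

\begin{Definition}
Let $K\subset\RR^N$ be a continuum, and let $S_1,\dots,S_\ell:K\to K$ be injective contractions with $K=\bigcup_jS_j(K)$. For a word $w=j_1\cdots j_n$, put $S_w=S_{j_1}\circ\cdots\circ S_{j_n}$ and $K_w=S_w(K)$, and let $r_w$ be the Lipschitz constant of $S_w$. We say that $K$ has {\it bounded distortion} if there is a $\Delta\ge1$ such that
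\begin{equation}\label{bd}
|S_wx-S_wy|\ge\Delta^{-1}r_w|x-y|\quad\text{for all words $w$ and all }x,y\in K.
\end{equation}
We say that $K$ has the {\it finite intersection property} if $K_i\cap K_j$ is finite whenever $i\ne j$.
\end{Definition}

Self-similar sets satisfy (\ref{bd}) with $\Delta=1$, and self-conformal sets satisfy it by the usual distortion estimates. Self-similar arcs and connected post-critically finite sets have the finite intersection property; see \cite{Te} for the general theory. The open set condition is not assumed. Our main result is the following.

\begin{Theorem}\label{thm1}
Let $K$ be a continuum with bounded distortion and the finite intersection property. Then
\begin{equation}\label{formula}
\Cr(K)=\max_{x\ne y}\ \min\{\dim_H\gamma:\gamma\text{ is an arc in $K$ from $x$ to $y$}\},
\end{equation}
and both extrema are attained. The set $K$ is a Whitney set if and only if $\Cr(K)>1$. In that case it is a strict Whitney set: for each $t\in(1,\Cr(K))$ there is a $t$-H\"older function which is constant on no non-empty relatively open subset of $K$.
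\end{Theorem}

Theorem~\ref{thm1} contains (c), and goes beyond it in three ways. The set may have branch points and loops, the maps need not be similitudes, and the condition obtained for the Whitney property is necessary as well as sufficient. The theorem comes from a sharper statement about each pair of points.

\begin{Theorem}\label{thm2}
Let $K$ be as in Theorem~\ref{thm1}, let $x,y\in K$ be distinct, and let $t\ge1$. The following are equivalent.

{\rm(i)} No arc in $K$ from $x$ to $y$ has $\sigma$-finite $H^t$ measure.

{\rm(ii)} Some $t$-flat function $f$ on $K$ has $f(x)\ne f(y)$.

{\rm(iii)} For some $t'>t$, some $t'$-H\"older function $f$ on $K$ has $f(x)\ne f(y)$.
\end{Theorem}

For $t=1$ this is the criterion in (e), for a class of continua that need be neither trees nor of bounded turning. The proofs occupy Sections 2 and 3. Two devices in them are borrowed: defining a function by an infimum over chains is classical (see \cite{WX2}), and neglecting the two end pieces of a subdivision is the device used for arcs in \cite{MWW,YZ}. Arcs of least dimension in post-critically finite sets were studied by Bandt and Stahnke \cite{BS}.

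In Section 4 we return to arcs. There we drop every assumption on intersections, and we decide what happens at the critical exponent.

\begin{Theorem}\label{thm3}
Let $\Lm$ be an arc with bounded distortion, and let $s=\dim_H\Lm$.

{\rm(i)} For each $t\in(0,s)$ there is a strictly increasing $t$-H\"older function on $\Lm$. Hence $\Cr(\Lm)=s$, and $\Lm$ is a strict Whitney set if $s>1$.

{\rm(ii)} There is a non-constant $s$-H\"older function on $\Lm$ if and only if $\Lm$ is a quasi-arc.
\end{Theorem}

By (b), the supremum defining $\Cr(\Lm)$ is therefore not always attained. Part (ii) should be compared with the theorem of Xi \cite{Xi} and Iseli and Wildrick \cite{IW} that a self-similar arc has a bi-H\"older parametrization exactly when it is a quasi-arc. In (ii) the function need not be injective or monotone.

One would like (\ref{formula}) to hold for all self-similar continua, or at least under the open set condition. The last section shows that it does not, and that its two sides can be almost as far apart as the plane allows.

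\begin{Theorem}\label{thm4}
For each $\sigma<2$ there is a self-similar continuum $K\subset\RR^2$, generated by homotheties of a common ratio and satisfying the open set condition, with the following properties. The set $K$ is not a Whitney set, so that $\Cr(K)=1$. Nevertheless it contains two points such that every arc in $K$ joining them has Hausdorff dimension greater than $\sigma$.
\end{Theorem}

\section{Continua with bounded distortion}

We begin with the standard obstruction.

\begin{Lemma}\label{sard}
A $t$-flat function is constant on every connected set $A$ of $\sigma$-finite $H^t$ measure.
\end{Lemma}

\begin{proof}
If $H^t(A')<\infty$, covering $A'$ by small sets gives $H^1(f(A'))\le\eps H^t(A')$ for every $\eps>0$. Thus $f(A)$ is an interval of length zero.
\end{proof}

Let $K$ have bounded distortion. We normalize $|K|=1$, write $|w|$ for the length of a word, and call $K_w$ a {\it cylinder} of level $|w|$. By (\ref{bd}),
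\begin{equation}\label{mult}
\Delta^{-1}r_w\le|K_w|\le r_w,\qquad \Delta^{-1}r_ur_v\le r_{uv}\le r_ur_v.
\end{equation}

In the rest of this section and in Section 3, $K$ also has the finite intersection property. Put $V=\bigcup_{i\ne j}(K_i\cap K_j)$. Since $K_{wi}\cap K_{wj}\subset S_w(V)$ for $i\ne j$, different words of the same length give cylinders with finite intersection. We may therefore replace the system by an iterate and assume that $r_j\le1/3$ for all $j$.

A {\it leg} is a triple $(w,p,q)$, where $w$ is a word and $p,q\in K$. It represents a passage through $K_w$ between the {\it ends} $S_wp$ and $S_wq$. The pair $(p,q)$ is its {\it type}. To {\it subdivide} the leg, choose points $p=v_0,v_1,\dots,v_k=q$ and letters $i_1,\dots,i_k$, with $k\ge1$, such that $v_{j-1},v_j\in K_{i_j}$ for each $j$ and $v_1,\dots,v_{k-1}$ are distinct points of $V$. The resulting {\it children} are the legs
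\[
(wi_j,\ S_{i_j}^{-1}v_{j-1},\ S_{i_j}^{-1}v_j),\qquad j=1,\dots,k.
\]
A child is {\it inner} if it is neither the first nor the last. The type of an inner leg belongs to the finite set
\[
\mathcal E=\{(S_i^{-1}v,S_i^{-1}v'):1\le i\le\ell,\ v,v'\in V\cap K_i,\ v\ne v'\}.
\]

A {\it tree of depth $n$} for $(x,y)$ is obtained by subdividing the leg $(\emptyset,x,y)$, then each of its children, and so on for $n$ generations. We allow $n=\infty$. Legs in different positions of a tree count as different legs. For finite $n$, a pair has only finitely many trees of depth $n$.

A {\it chain} is a non-empty finite sequence $X=(x_0,\dots,x_k)$ in $K$. Its {\it mesh} is $\max_h|x_h-x_{h-1}|$, or $0$ if $k=0$. It {\it $\eta$-joins} the pair $(p,q)$ if $|x_0-p|<\eta$ and $|x_k-q|<\eta$. A {\it subchain} is a non-empty run of consecutive terms.

\begin{Lemma}\label{chain}
Let $\mathcal F\subset K\times K$ be finite and let $n\ge1$. There are $\eta,\delta>0$ with the following property. If a chain $X$ of mesh less than $\delta$ $\eta$-joins a pair in $\mathcal F$, then there are a tree of depth $n$ for that pair and, for each of its legs $(w,p,q)$, a subchain $X'$ of $X$ lying in $K_w$, such that:

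{\rm(i)} the subchains of the children of a leg occupy disjoint sets of indices within the subchain of that leg;

{\rm(ii)} if the leg is inner, then $X'$ has fewer terms than $X$, and $S_w^{-1}X'$ $\eta$-joins $(p,q)$.
\end{Lemma}

\begin{proof}
Choose $\eta$ so small that each cylinder of level $n$ which comes within $\eta$ of a point occurring in $\mathcal F$ contains that point. Put $\eps=\eta\Delta^{-1}\min_{|w|\le n}r_w$. By compactness there is a $\delta>0$ such that, if $z\in K_u$, $z'\in K_{u'}$, $|u|=|u'|=n$ and $|z-z'|<\delta$, then some point of $K_u\cap K_{u'}$ is at distance less than $\eps$ from both $z$ and $z'$.

Suppose that $X=(x_0,\dots,x_k)$ has mesh less than $\delta$ and $\eta$-joins $(x,y)\in\mathcal F$. Choose words $u_h$ of length $n$ with $x_h\in K_{u_h}$. For $1\le h\le k$, choose $y_h\in K_{u_{h-1}}\cap K_{u_h}$ at distance less than $\eps$ from $x_{h-1}$ and $x_h$. Put $y_0=x$ and $y_{k+1}=y$. Then $y_h,y_{h+1}\in K_{u_h}$ for $0\le h\le k$.

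An interval $[a,b]$ of indices on which all $u_h$ begin with $w$ defines the leg $(w,S_w^{-1}y_a,S_w^{-1}y_{b+1})$ and the subchain $(x_a,\dots,x_b)$. Start with $[0,k]$ and the empty word. Given $[a,b]$ and $w$ with $|w|<n$, cut $[a,b]$ into the maximal intervals on which the letter of $u_h$ following $w$ is constant. The point $y_h$ at each cut lies in $S_w(V)$. If two cuts have the same point, discard the intervals between them, and repeat until the points at the cuts are distinct. The remaining intervals define a subdivision of the leg.

This constructs the tree and gives (i). The interval of an inner leg has $a>0$ and $b<k$. Hence $|x_a-y_a|<\eps$ and $|x_b-y_{b+1}|<\eps$, and (ii) follows from (\ref{bd}).
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Fix $t\ge1$. Call a pair $(p,q)$ {\it tame} if $p=q$ or if $p$ and $q$ are joined in $K$ by an arc of $\sigma$-finite $H^t$ measure. Otherwise call it {\it wild}. A leg is tame or wild according to its type. A {\it selection} in a tree is a finite set of wild inner legs, none of which descends from another. Its {\it weight} is $\sum r_w^t$, summed over its legs.

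\begin{Lemma}\label{heavy}
Let $(x,y)$ be wild and let $M\ge0$. For all large $n$, every tree of depth $n$ for $(x,y)$ has a selection of weight greater than $M$.
\end{Lemma}

\begin{proof}
Suppose not. The trees in which all selections have weight at most $M$ form a family closed under truncation. It has members of every finite depth, and only finitely many of each. By K\"onig's lemma, there is a tree of infinite depth in which all selections have weight at most $M$. We use it to show that $(x,y)$ is tame.

Delete all descendants of tame legs. For each remaining tame leg $(w,p,q)$, choose an arc of $\sigma$-finite $H^t$ measure in $K_w$ joining its ends, or a single point if $p=q$. Assign $[0,1]$ to the root, and divide the interval of each wild leg equally, in order, among its children. Define a path $g_n:[0,1]\to\RR^N$ as follows. On the interval of a tame leg of depth at most $n$, it traverses the chosen arc, in a way independent of $n$. On the interval of a wild leg of depth $n$, it traverses the straight segment between the ends. On the interval of such a wild leg, both $g_n$ and $g_{n+1}$ lie in the convex hull of $K_w$. Hence $|g_{n+1}-g_n|\le3^{-n}$, and the $g_n$ converge to a path $g$ from $x$ to $y$.

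Each infinite branch of wild legs determines a point, the intersection of its cylinders. The image of $g$ is contained in the union of the countably many chosen arcs and points and the set $Z$ of points so determined. In particular it lies in $K$. Write $Z=Z_1\cup Z_2$, where $Z_1$ comes from branches with infinitely many inner legs and $Z_2$ from the other branches.

For a given $n$, consider the wild inner legs of depth at least $n$ which have no inner ancestor of depth at least $n$. Their cylinders cover $Z_1$ and have diameters at most $3^{-n}$. Every finite set of these legs is a selection. Thus $H^t(Z_1)\le M$.

From some leg on, a branch belonging to $Z_2$ passes only to first or last children. The points arising in this way from a fixed leg are covered, for every $k$, by $2^k$ sets of diameter at most $3^{-k}$. Since $t\ge1$ and there are countably many legs, $H^t(Z_2)=0$.

The image of $g$ therefore has $\sigma$-finite $H^t$ measure. It contains an arc from $x$ to $y$, which is a contradiction.
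\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma~\ref{sard}. Assume (i), so that $(x,y)$ is wild. Let $\mathcal F$ consist of $(x,y)$ and the wild pairs in $\mathcal E$. By Lemma~\ref{heavy}, there is an $n$ such that every tree of depth $n$ for a pair in $\mathcal F$ has a selection of weight greater than $2\Delta^{t+1}$. Choose $t'\in(t,t+1)$ so that $r_w^{t'-t}\ge1/2$ whenever $|w|\le n$. Each of these selections then satisfies
\begin{equation}\label{gain}
\sum(r_w/\Delta)^{t'}\ge1.
\end{equation}
Let $\eta,\delta$ be given by Lemma~\ref{chain} for $\mathcal F$ and $n$. For a chain $X=(x_0,\dots,x_k)$, put
\[
c(X)=\sum_{h=1}^k|x_h-x_{h-1}|^{t'}.
\]

We claim that $c(X)\ge\delta^{t'}$ whenever $X$ $\eta$-joins a pair in $\mathcal F$. Otherwise take a counterexample $X$ with the least number of terms. Its mesh is less than $\delta$, so Lemma~\ref{chain} provides a tree, and this tree has a selection satisfying (\ref{gain}). The subchains $X'$ of the selected legs occupy disjoint sets of indices and are shorter than $X$. Each $S_w^{-1}X'$ $\eta$-joins a wild pair in $\mathcal E$, so $c(S_w^{-1}X')\ge\delta^{t'}$ by minimality. By (\ref{bd}) and (\ref{gain}),
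\[
c(X)\ge\sum c(X')\ge\sum(r_w/\Delta)^{t'}\delta^{t'}\ge\delta^{t'}.
\]
This contradiction proves the claim.

Let $f(z)$ be the infimum of $c(X)$ over all chains from $x$ to $z$. Adding one term to a chain shows that $|f(z)-f(z')|\le|z-z'|^{t'}$. Moreover $f(x)=0$ and $f(y)\ge\delta^{t'}$. Thus (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $x\ne y$, let $d(x,y)$ be the supremum of those $t$ for which a $t$-H\"older function separates $x$ from $y$. By Lemma~\ref{sard}, $1\le d(x,y)\le N$, and every arc from $x$ to $y$ has dimension at least $d(x,y)$. For $t=d(x,y)$, statement (iii) of Theorem~\ref{thm2} fails. So some arc from $x$ to $y$ has $\sigma$-finite $H^t$ measure. Hence the minimum in (\ref{formula}) exists and equals $d(x,y)$. By definition, $\Cr(K)=\sup d(x,y)$.

Let $s$ be the largest of $1$ and the numbers $d(p,q)$ with $(p,q)\in\mathcal E$. For $t=s$ all pairs in $\mathcal E$ are tame, so every selection is empty. Since $K$ is connected, any two points are joined by chains of arbitrarily small mesh. By Lemma~\ref{chain}, every pair therefore has trees of every finite depth. Lemma~\ref{heavy} with $M=0$ now shows that no pair is wild. Thus $d(x,y)\le s$ for all pairs, the supremum is attained, and (\ref{formula}) is proved.

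By Lemma~\ref{ext} and Theorem~\ref{thm2} with $t=1$, $K$ is a Whitney set if and only if $\Cr(K)>1$. Suppose that $1<t<\Cr(K)$, and let $g$ be a non-constant $t$-H\"older function on $K$. Fix a non-empty word $w$, and let $K'$ be the union of the cylinders $K_u$ with $|u|=|w|$ and $u\ne w$. The set $B=K_w\cap K'$ is finite, while $g(K)$ is a non-degenerate interval. Choose a Lipschitz function $\varphi:\RR\to\RR$ which is non-constant on $g(K)$ and vanishes near $g(S_w^{-1}B)$. Define $f_w=\varphi\circ g\circ S_w^{-1}$ on $K_w$, and $f_w=0$ elsewhere. The support of $f_w$ is at positive distance from $K'\supset K\setminus K_w$. Hence $f_w$ is $t$-H\"older on $K$, and it is non-constant on $K_w$.

In the Banach space of $t$-H\"older functions on $K$, those constant on $K_w$ thus form a proper closed subspace. By Baire's theorem, some $t$-H\"older function is constant on no cylinder. Every non-empty relatively open set contains a cylinder, and Lemma~\ref{ext} completes the proof.
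\end{proof}

\section{Arcs and the critical exponent}

Let $\Lm$ be an arc with bounded distortion, with $|\Lm|=1$ and $s=\dim_H\Lm$. Its cylinders $\Lm_w$ are subarcs, which may overlap arbitrarily. Let $z_0$ be an endpoint of $\Lm$, and let $[x,y]$ be the subarc between $x$ and $y$. Call a finite set of words {\it separated} if their cylinders are pairwise disjoint and omit both endpoints of $\Lm$.

For each $n$, choose a minimal subcover of $\Lm$ from the cylinders of level $n$, and list it in order along $\Lm$. Only consecutive members meet, and only the first and last contain an endpoint of $\Lm$. Hence the corresponding set of words $\mathcal C_n$ is the union of two separated sets and at most two further words.

\begin{Lemma}\label{stair}
Let $\mathcal W$ be separated, and suppose that $t>0$ and $\sum_{w\in\mathcal W}(r_w/\Delta)^t\ge1$. Then there is a non-constant, non-decreasing $t$-H\"older function on $\Lm$ which is constant near each endpoint. In particular $t\le s$.
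\end{Lemma}

\begin{proof}
Choose probabilities $0<p_w\le(r_w/\Delta)^t$ for $w\in\mathcal W$. Let $G$ be the attractor of $\{S_w:w\in\mathcal W\}$, and let $\mu$ be the Bernoulli measure on $G$ with these probabilities. It has no atoms. If $u$ is a concatenation of words from $\mathcal W$, then $G\cap\Lm_u=S_u(G)$, and $\mu(\Lm_u)\le r_u^t$ by (\ref{mult}).

Since $G$ omits the endpoints of $\Lm$, it is covered by the relative interiors of the arcs $\Lm_w$, $w\in\mathcal W$. By compactness there is a $\delta>0$ such that, if $[x,y]$ meets $G$ and $|x-y|<\delta$, then $[x,y]$ lies in one of these arcs.

Put $f(x)=\mu([z_0,x])$, and suppose that $f(x)\ne f(y)$. Let $u$ be the longest concatenation of words from $\mathcal W$, possibly empty, with $[x,y]\subset\Lm_u$. The arc $S_u^{-1}[x,y]$ meets $G$ and lies in no $\Lm_w$ with $w\in\mathcal W$. Hence $|x-y|\ge\delta r_u/\Delta$, and
\[
|f(x)-f(y)|\le r_u^t\le(\Delta/\delta)^t|x-y|^t.
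\]
The last assertion follows from Lemma~\ref{sard}.
\end{proof}

\begin{Lemma}\label{meas}
There are a measure $\nu$ on $\Lm$ and a constant $C$ such that $C^{-1}|J|^s\le\nu(J)\le C|J|^s$ for every subarc $J$.
\end{Lemma}

\begin{proof}
We first compare a subarc $J$, with $0<|J|<1$, to cylinders. By (\ref{mult}), each point of $J$ lies in a cylinder with $|J|<|\Lm_w|\le r_w\le C_1|J|$, where $C_1$ is independent of $J$. Such a cylinder contains an endpoint of $J$. Taking the one that reaches farthest from each end, we cover $J$ by at most two of them. On the other hand, since $J$ is connected, it has a point at distance at least $|J|/5$ from both its endpoints. A cylinder through this point with $|J|/C_2\le r_w<|J|/5$ is contained in $J$, and such a cylinder exists for a suitable constant $C_2$.

Let $\nu$ be the $s$-dimensional Hausdorff measure for the metric $\rho(x,y)=|[x,y]|$. It is computed from covers by subarcs. In this metric $S_w$ multiplies distances by factors between $r_w/\Delta$ and $r_w$. By the preceding paragraph, it suffices to prove that $0<\nu(\Lm)<\infty$.

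By Lemma~\ref{stair}, a separated set has $\sum(r_w/\Delta)^t<1$ for all $t>s$, and hence $\sum r_w^s\le\Delta^s$. The covers $\mathcal C_n$ give $\nu(\Lm)\le2\Delta^s+2$.

Suppose that $\nu(\Lm)=0$. Enlarging subarcs slightly and using compactness, we find finite covers by subarcs with $\sum|J|^s$ arbitrarily small. Replacing each subarc by two cylinders, we obtain a finite cover by cylinders with $\sum r_w^s<1$. Then $\sum r_w^t<1$ for some $t<s$. Iterating this cover gives $H^t(\Lm)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(i) Let $0<t<s$. Since $H^t(\Lm)=\infty$, we have $\sum_{w\in\mathcal C_n}r_w^t\to\infty$. So Lemma~\ref{stair} applies to some separated set, and gives a function $f$. For each word $w$, extend $f\circ S_w^{-1}$ by constants on the two sides of $\Lm_w$, and change its sign if necessary to make it non-decreasing. The resulting function $f_w$ is constant near the endpoints of $\Lm_w$. It is therefore locally $t$-H\"older on $\Lm$, hence $t$-H\"older by compactness. Choose $c_w>0$ so small that $\sum c_wf_w$ converges in the $t$-H\"older norm. The sum is strictly increasing, because every non-degenerate subarc contains a cylinder. The other assertions follow from Lemmas~\ref{ext} and \ref{sard}.

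(ii) Put $\theta(x)=\nu([z_0,x])$. By Lemma~\ref{meas}, $\theta$ is a homeomorphism of $\Lm$ onto an interval. If $\Lm$ is a quasi-arc, then $\theta$ is $s$-H\"older.

Conversely, let $f$ be non-constant and $s$-H\"older. By Lemma~\ref{meas}, $f\circ\theta^{-1}$ is Lipschitz. It therefore has a derivative $a\ne0$ at some point $\theta(z)$. Let $w$ run through the initial words of an infinite word with $z\in\Lm_w$ for all of them. For $x,y\in\Lm$, differentiability gives
\[
|f(S_wx)-f(S_wy)|=|a|\,\nu(S_w[x,y])+o(r_w^s)\qquad(|w|\to\infty).
\]
The left side is at most a constant times $r_w^s|x-y|^s$. Also $\nu(S_w[x,y])\ge C^{-1}\Delta^{-s}r_w^s|[x,y]|^s$. Dividing by $r_w^s$ and passing to the limit, we get $|[x,y]|\le C'|x-y|$, with $C'$ independent of $x$ and $y$.
\end{proof}

\section{A family of planar self-similar continua}

We now prove Theorem~\ref{thm4}. As in Whitney's example, crossing the set will require crossing many small copies of it, joined in series by polygonal wires. The copies will overlap in pairs, with a vertical displacement that changes from one generation to the next. In certain generations, the entrance wire of one copy comes extremely close to the exit wire of the other. An arc cannot cross this gap, but a Lipschitz function hardly changes across it. Near contacts of this kind were used at the vertices of arcs in \cite{WX,MWW}. Here they occur in all the copies of the series at once.

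Identify $\RR^2$ with $\mathbb C$, and let $Q=[0,1]^2$. Let $b$ be a large multiple of $80$, and put $m=b^2/320$. Let $\eps_n=2$ if $n\in\{1,4,16,\dots\}$, and $\eps_n=-2$ otherwise. Set
\[
\tau^*=\frac2{b-1},\qquad\tau_k=\sum_{n\ge1}\eps_{k+n}b^{-n},\qquad\mathcal T=\{0\}\cup\{\pm\tau_k:k\ge0\}.
\]
Then
\begin{gather}
b\tau_k=\eps_{k+1}+\tau_{k+1},\qquad1/b<|\tau_k|<\tau^*,\qquad b\tau^*=2+\tau^*,\label{tau}\\
|\tau^*+\tau_k|\le8b^{-3k}\quad\text{if $k$ is a power of $4$.}\label{close}
\end{gather}

The maps will be $S_d(z)=(z+d)/b$, where $d=(x,y)$ ranges over a finite set of {\it digits}. We call $x$ the {\it column} of $d$, $y$ its {\it height}, and $Q+d$ its {\it cell}. All columns are integers.

Enumerate the points $(3p,40q)$, with $1\le p\le b/4$ and $1\le q\le b/80$, as $(x_j,y_j)$, $j=1,\dots,m$. We go row by row from the bottom, and from left to right in each row. The $j$-th {\it block} consists of the four {\it active digits}
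\[
(x_j,y_j+a),\qquad a\in\{0,\,2,\,6,\,6+\tau_0\}.
\]
The last two are called {\it twins}. The other digits form the {\it wires} $W_0,\dots,W_m$, which are specified by the following rules, with $h$ an integer.

(1) For $1\le j\le m$ and $0\le h\le6$, the wire $W_{j-1}$ contains $(x_j-1,y_j+h)$, and $W_j$ contains $(x_j+2,y_j+h)$. In addition $W_j$ contains $(x_j+1,y_j+a+\frac12)$ for $a=0,2,6$.

(2) If block $j<m$ ends a row, then $W_j$ contains the integer points of the polygonal line through $(x_j+2,y_j)$, $(x_j+2,y_j+20)$, $(2,y_j+20)$, $(2,y_j+40)$.

(3) The wire $W_0$ contains $(0,h)$ and $(h,0)$ for $0\le h<b$, and $(2,h)$ for $0\le h\le40$. It also contains the row $(h,\frac34b+3+\tau^*)$, $1\le h<b/2$.

(4) The wire $W_m$ contains $(x_m+2,h)$ for $y_m\le h\le\frac34b$, and the row $(h,\frac34b)$, $b/2\le h<b$.

Let $K\subset Q$ be the attractor. We shall use four properties of this pattern.

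\begin{Lemma}\label{pattern}
Let $d,d'$ be digits and let $\tau\in\mathcal T$.

{\rm(i)} If $d,d'$ are in the same column and their heights differ by less than $7/2$ modulo $b$, then they are twins or their heights differ by an integer.

{\rm(ii)} If $d,d'$ belong to different wires, then $Q+d$ and $Q+d'+ib\tau$ are disjoint.

{\rm(iii)} Let $d$ belong to block $j$ and $d'$ to a wire. If $Q+d$ meets $Q+d'+ib\tau$, then either $d'\in W_{j-1}$ and the intersection lies in the left side of $Q+d$, or $d'\in W_j$ and it lies in the upper three quarters of the right side.

{\rm(iv)} If $d,d'$ are active and the distance between $Q+d$ and $Q+d'+ib\tau$ is less than $1/2$, then they belong to the same block and $d'-d+ib\tau\in i\mathcal T$.
\end{Lemma}

\begin{proof}
(i) Non-integer heights occur only in the twins, in the half-integer digits of (1), and in the last row of (3). Within vertical distance $7/2$ in the same column, a twin has only the other twin, a half-integer digit has only half-integer digits, and a digit of that last row has no other digit.

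(ii) By (\ref{tau}), $|b\tau|<2+\tau^*$. Cells of different wires in the same or adjacent columns are more than $10$ apart vertically, with one exception. The last rows in (3) and (4) both reach the line $x=b/2$, and the vertical gap between them is exactly $2+\tau^*$.

(iii) The digit $d'$ must be a digit of $W_{j-1}$ in column $x_j-1$, or a half-integer digit of $W_j$ in column $x_j+1$. In the second case, the heights of $d'+ib\tau$ and $d$ differ by an even integer plus $1/2$, up to an error of at most $2\tau^*$.

(iv) The positions of the blocks force $d$ and $d'$ into one block, say with parameters $a$ and $a'$. Then $|a'-a+b\tau|<3/2$. If $\tau=0$, this gives $a'-a\in\{0,\pm\tau_0\}$. If $\tau=\pm\tau_k$, then (\ref{tau}) gives $\{a,a'\}=\{0,2\}$ and $a'-a+b\tau=\pm\tau_{k+1}$.
\end{proof}

\begin{Proposition}\label{osc}
The maps $S_d$ satisfy the open set condition.
\end{Proposition}

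\begin{proof}
We follow the relative positions of cylinders, as in \cite{BG}. For words $u,v$ of equal length, $S_u^{-1}S_v$ is a translation by a vector $T(u,v)$, and $T(ud,vd')=bT(u,v)+d'-d$. We claim that if $u\ne v$ and the interiors of $S_u(Q)$ and $S_v(Q)$ meet, then
\begin{equation}\label{nb}
T(u,v)=i(n\pm\tau_k)\quad\text{for some $k\ge0$ and }n\in\{0,1,-1\}.
\end{equation}
We argue by induction on the length. Suppose that the squares of distinct words $ud$ and $vd'$ have overlapping interiors. If $u=v$, then $d,d'$ are twins by Lemma~\ref{pattern}(i), and $T(ud,vd')=\pm i\tau_0$. If $u\ne v$, then (\ref{nb}) holds for $u,v$. Hence $d,d'$ are in the same column, and by (\ref{tau}) their heights $y,y'$ satisfy
\[
1-\tau^*<|y'-y+bn|<3+\tau^*.
\]
They are not twins, so $y'-y$ is an integer. Thus $T(ud,vd')$ has the form (\ref{nb}) with $k+1$ in place of $k$.

Let $B$ be the open disc of diameter $1/b$ centered at $(\frac12,\frac9{10})$. Its distance from $\partial Q$ and from all the squares $S_d(Q)$ exceeds $\tau^*$. We show that the sets $S_w(B)$ are pairwise disjoint. For words of equal length this follows from (\ref{nb}) and $|\tau_k|>1/b$. Suppose that $S_u(B)$ meets $S_{vdv'}(B)$, where $|u|=|v|$. Then $B$ meets $S_d(Q)+T(u,v)$, and $T(u,v)$ is within $\tau^*$ of $0$, $i$ or $-i$. So $B$ is within $\tau^*$ of $S_d(Q)$ or of $\partial Q$, which is false. The open set $U=\bigcup_wS_w(B)$ therefore has pairwise disjoint images $S_d(U)\subset U$.
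\end{proof}

Let $L$ be the union of the left and bottom sides of $Q$, and put $L_j=\bigcup_{d\in W_j}S_d(L)$. By (3), $L\subset L_0$. Hence $L\subset K$, and so $L_j\subset K$ for all $j$. By (1)--(4), each $L_j$ is a connected finite union of segments. We have $0\in L_0$ and $P:=(1,\frac34)\in L_m$. For $d$ in block $j$,
\begin{equation}\label{series}
S_d(P)\in L_j,\quad\text{and}\quad S_d(0)\in L_{j-1}\ \text{ if $d$ has integer height.}
\end{equation}
Finally, the last rows in (3) and (4) provide the points
\[
p_1=\Big(\frac12,\frac34+\frac1b\Big)\in L_m,\qquad p_0=p_1+i\tau^*\in L_0.
\]

\begin{Proposition}\label{flat}
Every $1$-flat function on $K$ is constant. In particular $K$ is connected and is not a Whitney set.
\end{Proposition}

\begin{proof}
Let $f$ be $1$-flat. It is Lipschitz, say with constant $C$, and it is constant on each set $S_w(L_j)$. Put $J(w)=f(S_wP)-f(S_w0)$. If $d_j$ is any digit of integer height in block $j$, for $j=1,\dots,m$, then (\ref{series}) gives
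\begin{equation}\label{sum}
J(w)=\sum_{j=1}^mJ(wd_j).
\end{equation}

Say that $w$ has a {\it partner at $\tau$}, where $\tau\in\mathcal T$, if $S_{w'}(z)=S_w(z+i\tau)$ for some word $w'$. In that case $S_w(L)$ meets $S_{w'}(L)$, so that $f(S_{w'}p_0)=f(S_w0)$. Also $f(S_wp_1)=f(S_wP)$. Therefore
\begin{equation}\label{short}
|J(w)|\le C|S_wp_1-S_{w'}p_0|=Cb^{-|w|}|\tau^*+\tau|.
\end{equation}

For any $w$ and $j$, the word $wd$ with $d=(x_j,y_j+6)$ has a partner at $\tau_0$, given by the twin. Suppose next that $w$ has a partner $w'$ at $\tau_k$. Name the digits $(x_j,y_j)$ and $(x_j,y_j+2)$ as $d,d'$ so that $d=d'+i\eps_{k+1}$. By (\ref{tau}),
\[
S_{w'd'}(z)=S_{wd}(z+i\tau_{k+1}),
\]
so $wd$ has a partner at $\tau_{k+1}$.

Applying (\ref{sum}) $k+1$ times, we can thus write any $J(w)$ as a sum of $m^{k+1}$ terms $J(v)$, where $|v|\ge k+1$ and $v$ has a partner at $\tau_k$. Let $k$ tend to infinity through powers of $4$. By (\ref{short}) and (\ref{close}),
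\[
|J(w)|\le8C(m/b)^{k+1}b^{-3k}\le8Cb^{1-2k}\to0.
\]

Hence $J(w)=0$ for every $w$. By (\ref{series}), $f$ is constant on $S_w(X)$ for every $w$, where $X=\bigcup_jL_j$. Each $S_d(X)$ meets $X$, so $f$ is constant on the dense set $\bigcup_wS_w(X)$, and hence on $K$. A disconnected compact set carries a non-constant locally constant function, so $K$ is connected.
\end{proof}

\begin{Proposition}\label{long}
Every arc in $K$ from $0$ to $P$ has Hausdorff dimension at least $\log m/\log b$.
\end{Proposition}

\begin{proof}
For an infinite word $\omega$, let $\xi(\omega)$ be the point of $K$ with address $\omega$. Define a continuous function $F$ from infinite words to $[0,1]$ by
\[
F(d\omega)=\begin{cases}j/m,&d\in W_j,\\ (j-1+F(\omega))/m,&d\text{ in block }j.\end{cases}
\]
If $\xi(\omega)$ is on the left side of $Q$, then $\omega$ begins with a digit of $W_0$, and $F(\omega)=0$. If $\xi(\omega)$ is in the upper three quarters of the right side, then $\omega$ begins with $(b-1,\frac34b)\in W_m$, and $F(\omega)=1$.

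Let $\beta$ be the supremum of $|F(\omega)-F(\omega')|$ over the pairs with $\xi(\omega)-\xi(\omega')\in i\mathcal T$. Suppose that $\xi(d\omega)-\xi(d'\omega')=i\tau$ with $\tau\in\mathcal T$. Then
\[
d+\xi(\omega)=d'+ib\tau+\xi(\omega').
\]
If both digits belong to wires, then $F(d\omega)=F(d'\omega')$ by Lemma~\ref{pattern}(ii). If exactly one does, the same equality follows from Lemma~\ref{pattern}(iii) and the boundary values just found. If both are active, Lemma~\ref{pattern}(iv) gives $|F(d\omega)-F(d'\omega')|\le\beta/m$. Hence $\beta\le\beta/m$, and $\beta=0$. It follows that $F=\pi\circ\xi$ for a continuous function $\pi:K\to[0,1]$, with $\pi(0)=0$ and $\pi(P)=1$.

Let $A$ be the set of points having an address made of active digits. The set $\pi(K\setminus A)$ is countable. Suppose that $\omega,\omega'$ are made of active digits and that $|\xi(\omega)-\xi(\omega')-i\tau|<1/(2b)$ for some $\tau\in\mathcal T$. By Lemma~\ref{pattern}(iv), their first digits lie in the same block. Deleting these digits multiplies the displayed distance by $b$, with $\tau$ replaced by an element of $\mathcal T$. Starting from $\tau=0$ and repeating $n$ times, we obtain
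\[
|\pi(z)-\pi(z')|\le m^{-n}\quad\text{if }z,z'\in A\text{ and }|z-z'|<b^{-n}/2.
\]
So $\pi|_A$ is H\"older with exponent $\alpha=\log m/\log b$. If $\gamma$ is an arc in $K$ from $0$ to $P$, then $\pi(\gamma\cap A)$ contains all but countably many points of $[0,1]$. Therefore $H^\alpha(\gamma)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Choose $b$ so large that $\log m/\log b=2-\log320/\log b>\sigma$, and apply Propositions~\ref{osc}, \ref{flat} and \ref{long}.
\end{proof}

\begin{remark*}
In this example some pieces intersect along segments. We do not know whether (\ref{formula}) remains true when the intersections $K_i\cap K_j$ are only assumed to be countable.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{AGPP} R. J. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka, Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions, Trans. Amer. Math. Soc. 375 (2022), 3529--3567.

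\bibitem{BG} C. Bandt and S. Graf, Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure, Proc. Amer. Math. Soc. 114 (1992), 995--1001.

\bibitem{BS} C. Bandt and J. Stahnke, Self-similar sets 6. Interior distance on deterministic fractals, preprint, Greifswald, 1990.

\bibitem{Ch} G. Choquet, L'isom\'etrie des ensembles dans ses rapports avec la th\'eorie du contact et la th\'eorie de la mesure, Mathematica (Timi\c soara) 20 (1944), 29--64.

\bibitem{IW} A. Iseli and K. Wildrick, Iterated function system quasiarcs, Conform. Geom. Dyn. 21 (2017), 78--100.

\bibitem{MWW} D. Ma, X. Wei and Z.-Y. Wen, On strict Whitney arcs and $t$-quasi self-similar arcs, arXiv:1703.10665.

\bibitem{No} A. Norton, Functions not constant on fractal quasi-arcs of critical points, Proc. Amer. Math. Soc. 106 (1989), 397--405.

\bibitem{Te} A. Tetenov, Finiteness properties for self-similar continua, arXiv:2003.04202.

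\bibitem{WX} Z.-Y. Wen and L.-F. Xi, Relations among Whitney sets, self-similar arcs and quasi-arcs, Israel J. Math. 136 (2003), 251--267.

\bibitem{WX2} Z.-Y. Wen and L.-F. Xi, The geometry of Whitney's critical sets, Israel J. Math. 174 (2009), 303--348.

\bibitem{Whi} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\bibitem{Whi2} H. Whitney, A function not constant on a connected set of critical points, Duke Math. J. 1 (1935), 514--517.

\bibitem{Wh} W. M. Whyburn, Non-isolated critical points of functions, Bull. Amer. Math. Soc. 35 (1929), 701--708.

\bibitem{Xi} L.-F. Xi, Quasi-Lipschitz equivalence of fractals, Israel J. Math. 160 (2007), 1--21.

\bibitem{YZ} Q.-H. Yuan and Y. Zhang, Constructing Whitney sets via IFS with condensation, arXiv:2110.11675.

\end{thebibliography}

\end{document}
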